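\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\im}{\mathfrak{m}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iP}{\mathfrak{P}}
\newcommand{\tF}{\widetilde{\calF}}
\newcommand{\kb}{\overline{k}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
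\def\Gal{\mathrm{Gal}}
\def\tor{\mathrm{tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Manin--Mumford and Tate--Voloch for formal groups]{Manin--Mumford and Tate--Voloch for $p$-divisible formal groups over Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calF$ be a $p$-divisible formal group over a complete Noetherian local subring $R$ of $\calO_{\IC_p}$. We show that the torsion points on a closed formal subscheme of $\calF$ lie on finitely many torsion translates of formal subgroups contained in it. The other torsion points are bounded away from the subscheme if $\calF$ is defined over a discrete valuation ring, or if $R$ has finite residue field. Without these hypotheses the bound can fail, already for a surface in a product of three groups of height two. This answers two questions of V. Serban for such rings.
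\end{abstract}

\maketitle

\section{Introduction}

The Manin--Mumford conjecture, proven for abelian varieties by M. Raynaud \cite{Ray}, says that the torsion points on a subvariety are accounted for by finitely many torsion translates of algebraic subgroups. J. Tate and F. Voloch \cite{TV} predicted that over a $p$-adic field the remaining torsion points keep a positive distance from the subvariety, and T. Scanlon \cite{Sca} proved this for semi-abelian varieties over finite extensions of $\IQ_p$. V. Serban \cite[Theorems 1.3 and 3.7]{S1} showed that both statements survive when polynomials are replaced by power series over a $p$-adic ring of integers, and the group by a power of $\widehat{\IG}_m$ or of a Lubin--Tate group. He asked \cite[Question 3.1]{S1} what happens for an arbitrary $p$-divisible formal group over a complete Noetherian local ring.

We answer this for all such rings inside $\calO=\calO_{\IC_p}$. Let $\im$ be the maximal ideal of $\calO$. By a \emph{coefficient ring} we mean a complete Noetherian local subring $R\subset\calO$ whose maximal ideal lies in $\im$. An example is $\IZ_p[[s]]$ for any $s\in\im$, possibly transcendental. A \emph{formal subgroup} of $\calF$ is an irreducible Zariski closed subgroup of $\calF(\calO)=\im^n$; see Definition \ref{def:closed}.

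\begin{theorem}\label{thm:main}
Let $\calF$ be an $n$-dimensional $p$-divisible formal group over a coefficient ring $R$, and let $\calX\subset\im^n$ be the zero set of $f_1,\dots,f_r\in R[[X_1,\dots,X_n]]$.
\begin{enumerate}
\item There is a finite union $\calT\subset\calX$ of torsion translates of formal subgroups which contains every torsion point of $\calX$. If $R$ is a discrete valuation ring, these subgroups are defined over a finite extension of $R$.
\item Assume that
\begin{enumerate}
\item the group law of $\calF$ is defined over a coefficient ring which is a discrete valuation ring, or
\item the residue field of $R$ is finite.
\end{enumerate}
Then there is $C>0$ such that $\max_i|f_i(\zeta)|\geq C$ for every torsion point $\zeta\notin\calT$.
\end{enumerate}
\end{theorem}

In two variables this gives a rigidity statement which was known over discrete valuation rings \cite{Ber,S2}.

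\begin{corollary}\label{cor:two}
Let $\calF_1,\calF_2$ be one-dimensional formal groups of finite height over a coefficient ring $R$ with finite residue field, and let $h\in XR[[X]]$. If $h(\zeta_j)-\xi_j\to0$ for distinct torsion points $\zeta_j$ of $\calF_1$ and torsion points $\xi_j$ of $\calF_2$, then $h$ is a homomorphism.
\end{corollary}

One would like to remove the assumption in part (2) of Theorem \ref{thm:main}. This is impossible.

\begin{theorem}\label{thm:counter}
For every prime $p$ there are one-dimensional formal groups $\calG_1,\calG_2,\calG_3$ of height two over a coefficient ring, and a series $\psi\in W(\overline{\IF}_p)[[X_1,X_2]]$ without constant term, with the following property. For every $j\geq1$, some torsion point $(\zeta_1,\zeta_2,\zeta_3)$ of $\calG_1\times\calG_2\times\calG_3$ satisfies
\[|\zeta_3-\psi(\zeta_1,\zeta_2)|=p^{-j}.\]
\end{theorem}

None of these points lies on the graph of $\psi$, so no other choice of special subschemes would restore the bound.

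The closest earlier result is \cite[Theorem 1.1]{S2}. It treats any $\calF$ over a discrete valuation ring, and shows that if infinitely many torsion points approach $\calX$, then $\calX$ contains one torsion translate of a subgroup of positive dimension. Whether finitely many translates account for all these points is left open in \cite[Question 3.1]{S2}. Theorem \ref{thm:main} shows that they always do. For $\widehat{\IG}_m^n$ see also the work of P. Monsky \cite{Mon}, and for division points see \cite{S3}.

Parts (1) and (2a) are proven in Section \ref{sec:galois} by the method of J. Boxall \cite{Box}, which Serban brought to formal groups in \cite{S2}. The obstacle met there is the formation of quotient groups. We avoid it by taking the quotient of the Galois module of torsion points only.

Part (2b), proven in Section \ref{sec:tilt}, needs a different method, because the Galois group of the fraction field of $R$ does not respect the absolute value. We lift the torsion points to characteristic $p$, as J. Xie \cite{Xie} and C. Qiu \cite{Qiu} did for related problems. There we approximate them by sums of Frobenius translates of fixed points. This step descends from the compactness argument of \cite{Mon,S1} and recalls the $F$-sets of \cite{MS}. The resulting subscheme of the special fibre is then enlarged to a subgroup by C-L. Chai's rigidity theorem \cite{Chai}. Section \ref{sec:counter} contains the proof of Theorem \ref{thm:counter}, a Baire category argument.

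Finally, we remark that our constant $C$ is not effective, and that we do not decide whether the bound can fail for curves. Some finiteness condition on the coefficients is needed throughout: as noted in \cite{S1}, arbitrary series over $\calO$ already misbehave in one variable.

\section{Manin--Mumford for $p$-divisible formal groups}\label{sec:galois}

We normalize $v(p)=1$ and $|\cdot|=p^{-v}$, and put $v(x)=\min_iv(x_i)$ for tuples. We write $X=(X_1,\dots,X_n)$, $\kb=\overline{\IF}_p$ and $W=W(\kb)\subset\calO$. Sums of points are taken in the formal group; the valuation $v(P-Q)$ is the same as for the coordinatewise difference. The torsion subgroup is $\calF[p^\infty]$, the Tate module is $T$, and $V=T\otimes\IQ_p$. We fix a non-principal ultrafilter on $\IN$. \emph{In Sections \ref{sec:galois} and \ref{sec:tilt}, limits of sequences indexed by $j$ and the words ``almost all $j$'' refer to this ultrafilter.}

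\subsection{Closed sets and rigidity results}
By Cohen's theorem, the coefficient rings are the images of the maps $W(k)[[s_1,\dots,s_m]]\to\calO$ with $k\subset\kb$ and $s_i\mapsto\im$. So finitely many coefficient rings and elements of $\calO$ always lie in a common coefficient ring, and adjoining elements of $\im$ does not change the residue field. The normalization of a coefficient ring is finite over it and is again a coefficient ring.

Let $A_n=\bigcup_RR[[X]][1/p]$, where $R$ runs over all coefficient rings. This is a $\IC_p$-algebra of bounded functions on $\im^n$. The next lemma is R\"uckert's classical argument; compare \cite{LR}.

\begin{lemma}\label{lem:noeth}
The ring $A_n$ is Noetherian, and each of its prime ideals is the ideal of its zero set in $\im^n$.
\end{lemma}
\begin{proof}
We induct on $n$, starting from $A_0=\IC_p$. Let $0\neq f\in R[[X]]$. Finitely many coefficients $a_i$ of $f$ generate the ideal of all its coefficients. Let $c$ be one of largest absolute value. After adjoining the $a_i/c$ to $R$, the series $f/c$ lies in $R[[X]]$ and has a unit coefficient. After a substitution $X_i\mapsto X_i+X_n^{e_i}$ for $i<n$, it is a unit times a distinguished polynomial $w$ in $X_n$. Weierstrass division over all larger coefficient rings gives $A_n/(f)=A_{n-1}[X_n]/(w)$. This ring is Noetherian for every $f\ne0$, hence so is $A_n$.

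Let $\iP$ be prime and $g\notin\iP$. We need a zero of $\iP$ at which $g\neq0$, and may assume that $\iP$ contains some $f$ as above. Then $A_n/\iP$ is finite over its subring $A_{n-1}/\iP'$, so $g$ divides a nonzero element $g'$ of that subring. Choose a zero $P'$ of $\iP'$ with $g'(P')\neq0$. Evaluation at $P'$ extends to a homomorphism $A_n/\iP\to\IC_p$. It sends $X_n$ to a root $x\in\im$ of $w(P',\cdot)$, and is evaluation at $(P',x)$.
\end{proof}

\begin{definition}\label{def:closed}
A subset of $\calF(\calO)=\im^n$ is \emph{closed} if it is the zero set of an ideal of $A_n$. A \emph{formal subgroup} is an irreducible closed subgroup. A \emph{special} set is a translate of a formal subgroup by a torsion point.
\end{definition}

This Zariski topology is Noetherian, and every closed set is defined over some coefficient ring. Translations and inversion are homeomorphisms, so the closure of a subgroup is a subgroup. We use the following two theorems.

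\begin{theorem}[{Tate \cite[Proposition 12]{Tate}}]\label{thm:tate}
Let $\calF$ be a $p$-divisible group over the integers $\calO_L$ of a complete discretely valued field of characteristic $0$ and residue characteristic $p$. Every Galois stable divisible subgroup of $\calF[p^\infty]$ is the isomorphic image of $\calH[p^\infty]$ under a homomorphism $\iota:\calH\to\calF$ of $p$-divisible groups over $\calO_L$.
\end{theorem}

\begin{theorem}[{Chai \cite[Theorem 4.3]{Chai}, for the group $\IG_m$}]\label{thm:chai}
Let $\calF_0$ be a $p$-divisible formal group over $\kb$, and let $\nu:\IG_m\to(\End(\calF_0)\otimes\IQ_p)^\times$ be a cocharacter over $\IQ_p$ whose weights in the left regular representation are nonzero. Let $U\subset\IZ_p^\times$ be an open subgroup with $\nu(U)\subset\Aut(\calF_0)$. Then every reduced irreducible closed formal subscheme of $\calF_0$ stable under $\nu(U)$ is a $p$-divisible formal subgroup.
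\end{theorem}

\subsection{The Galois action}
Let $\calF$ be defined over a coefficient ring $R$ with fraction field $K$, and let $G_K=\Gal(\overline K/K)$ with $\overline K\subset\IC_p$. The algebra $R[[X]]/([p^m])$ is finite free over $R$ and \'etale over $R[1/p]$. So $G_K$ acts on the group $\calF[p^\infty]$, and $f(\sigma\zeta)=\sigma f(\zeta)$ for $f\in R[[X]]$. Since the ideals $([p^m])$ have zero intersection, we also see that
\begin{equation}\label{eq:dense}
\text{a series in $A_n$ which vanishes on $\calF[p^\infty]$ is zero.}
\end{equation}
A subgroup $S\subset\calF[p^\infty]$ is the sum of a finite group and its maximal divisible subgroup $S^0$.

\begin{lemma}\label{lem:galois}
Assume that $R$ is normal and contains $W$. Let $G\subset G_K$ be an open subgroup, let $S\subset\calF[p^\infty]$ be a $G$-stable subgroup, and put $N=\calF[p^\infty]/S$.
\begin{enumerate}
\item The trivial representation of $G$ is not a subquotient of $V$, and $N^G$ is finite.
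\item If $G$ acts trivially on $N[p^2]$ and $x\in N\setminus N^G$, then $\sigma x-x$ has order $p$ for some $\sigma\in G$.
\item If $K_0\subset K$ is finite over $W[1/p]$, the map $G_K\to G_{K_0}$ has open image.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a prime $\mathfrak q\not\ni p$ of $R$ with $\dim R/\mathfrak q=1$. The fraction field $L$ of $R/\mathfrak q$ is finite over $W[1/p]$. A decomposition group at $\mathfrak q$ surjects onto $G_L$ and acts on $V$ as $G_L$ acts on the Tate module of $\calF_{\calO_L}$. The dual of this representation is crystalline, and its isocrystal is that of the special fibre \cite{Fon}. As the special fibre is connected, the slope $0$ does not occur. The functor $D_{\mathrm{cris}}$ is exact on crystalline representations, so there is no trivial subquotient, even over a finite extension of $L$. Now $N$ is a power of $\IQ_p/\IZ_p$. If $N^G$ were infinite it would contain a copy of $\IQ_p/\IZ_p$, giving an invariant vector in a quotient of $V$. This proves (1).

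For (2), each $\sigma\in G$ is congruent to $1$ modulo $p^2$ in $\End(N)$. Hence $\sigma^p-1=pu(\sigma-1)$ with $u\in\Aut(N)$. Replacing $\sigma$ by $\sigma^p$ therefore divides the order of a nonzero $\sigma x-x$ by $p$, and we repeat this until the order is $p$.

For (3), normality shows that the field $K\cap\overline K_0$ lies in $R[1/p]$. It thus embeds in $L$ and is finite over $K_0$.
\end{proof}

\subsection{Geometric statements}

\begin{theorem}\label{thm:mm}
An irreducible closed set $Y\subset\calF(\calO)$ whose torsion points are Zariski dense in it is special.
\end{theorem}
\begin{proof}
Choose a normal coefficient ring $R\supset W$ over which $\calF$ and $Y$ are defined. The set $Y_\tor$ of torsion points of $Y$ is $G_K$-stable, hence so is its stabilizer $S\subset\calF[p^\infty]$. By density, $S$ consists of the torsion points $Q$ with $Y+Q\subset Y$. Let $N=\calF[p^\infty]/S$, let $G$ be an open subgroup acting trivially on $N[p^2]$, and let $\calQ\subset\calF[p^\infty]$ be a finite set of representatives for $N[p]\setminus\{0\}$.

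Let $\zeta\in Y_\tor$ have class outside the finite set $N^G$. By Lemma \ref{lem:galois}, some conjugate of $\zeta$ lies in $\zeta+Q+S$ with $Q\in\calQ$, and so $\zeta+Q\in Y$. Thus $Y_\tor$ is covered by the proper closed subsets $Y\cap(Y-Q)$, $Q\in\calQ$, together with finitely many cosets $\xi+S^0\subset Y$. By irreducibility one of these cosets is dense, so $Y=\xi+\overline{S^0}$.
\end{proof}

For $\calF=\widehat{\IG}_m^n$, the closure of a divisible group of torsion points is a formal subtorus by \eqref{eq:dense}. So in that case we obtain the special subschemes of \cite{S1}.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\calT$ be the closure of $\calX_\tor$. Its irreducible components are special by Theorem \ref{thm:mm}.

Suppose that $R$ is a discrete valuation ring. Then $G_K$ acts continuously on $\IC_p$, preserves $A_n$, and permutes the components $\xi+H$ of $\calT$. So $S=H_\tor$ is stable under $G_L$ for a finite extension $L/K$. Let $J\subset\calO_L[[X]]$ be the ideal of series vanishing on $S$. We check that any $f\in A_n$ vanishing on $S$ vanishes on the zero set of $J$; this shows that $J$ defines $H$.

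As $L$ is discretely valued, there are bounded elements $c_i\in\IC_p$ and uniformly bounded $L$-linear forms $\lambda_i$ on $\IC_p$ with $a=\sum_i\lambda_i(a)c_i$ for all $a$. Apply $\lambda_i$ to the coefficients of $f$. Each $S[p^m]$ is the set of points of a finite \'etale $L$-algebra $B_m$, and $f$ maps to zero in $B_m\otimes_L\IC_p$. So $\lambda_i(f)$ maps to zero in every $B_m$, that is, $\lambda_i(f)\in J[1/p]$. We conclude because $f(P)=\sum_ic_i\lambda_i(f)(P)$ for all $P\in\im^n$.
\end{proof}

\subsection{Almost vanishing loci}
The distance bound is a statement about one power series at a time.

\begin{proposition}\label{prop:tv}
Assume (a) or (b) of Theorem \ref{thm:main}. If $f\in R[[X]]$ and $\zeta_j$ are torsion points with $f(\zeta_j)\to0$, then $f(\zeta_j)=0$ for almost all $j$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By the proposition, the nonzero values of each $|f_i|$ on $\calF[p^\infty]$ are bounded below. A torsion point outside $\calT$ is outside $\calX$, so some $f_i$ is nonzero there.
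\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
By Theorem \ref{thm:main}(2), the graph of $h$ contains infinitely many torsion points. Its proper closed subsets are finite by Weierstrass preparation, so it is special by Theorem \ref{thm:mm}. It contains the origin, hence is a subgroup.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tv} in case (a)]
We may assume that $\calF$ is defined over the integers of a finite extension $K_0$ of $W[1/p]$. The series $g\in A_n$ with $g(\zeta_j)\to0$ form a prime ideal $\iP\ni f$. Let $Y$ be its zero set, so that $\iP$ is the ideal of $Y$. We show that $\zeta_j\in Y$ for almost all $j$.

Let $S$ be the group of torsion points $Q$ with $Y+Q\subset Y$. It is the set of torsion points on the closed set $\bigcap_{y\in Y}(Y-y)$. By Lemma \ref{lem:galois}(3), applied to a normal ring of definition of that set, $S$ is stable under $G_L$ for some finite $L/K_0$. Theorem \ref{thm:tate} gives $\iota:\calH\to\calF$ over $\calO_L$ with $\iota(\calH[p^\infty])=S^0$. By Lemma \ref{lem:galois}(1) the group $\calH$ has no \'etale quotient, so it is a formal group, with coordinates $X'$ say.

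Write $S=S^0+S_1$ with $S_1$ finite, and let $h_1,\dots,h_s$ be generators of $\iP$ with integral coefficients. For $Q\in S_1$ expand $h_i(X+Q+\iota(X'))$ in powers of $X'$. All the coefficients lie in $R'[[X]]$ for one coefficient ring $R'\supset W$. They vanish on $Y$, by \eqref{eq:dense} applied to $\calH$, and so they lie in $\iP$. Let $g_1,\dots,g_t$ generate the ideal they span in $R'[[X]]$, and put $\delta(P)=\max_l|g_l(P)|$. Then
\begin{equation}\label{eq:delta}
\delta(\zeta_j)\to0,\qquad |h_i(P+Q)|\leq\delta(P)\quad\text{for all }P\in\im^n,\ Q\in S .
\end{equation}

Suppose first that almost all $\zeta_j$ lie in one coset of $S$. By \eqref{eq:delta}, the $h_i$ are bounded on that coset by $\delta(\zeta_j)$ for almost all $j$. So the coset lies in $Y$, and we are done.

Otherwise, for each finite subset of $N=\calF[p^\infty]/S$, the class of $\zeta_j$ avoids it for almost all $j$. Let $\calQ$ represent $N[p]\setminus\{0\}$ and let $\varepsilon>0$. The ring $R'$ is topologically generated over $W$ by finitely many elements, which we can approximate in $\overline L$. So there is an open subgroup $G\subset G_L$ which moves each element of $R'$ by at most $\varepsilon$ and acts trivially on $N[p^2]$. For $\sigma\in G$ we have $\delta(\sigma P)\leq\max(\varepsilon,\delta(P))$. By Lemma \ref{lem:galois} there is one $Q\in\calQ$ such that, for almost all $j$, the coset $\zeta_j+Q+S$ contains a $G$-conjugate of $\zeta_j$. Now \eqref{eq:delta} gives $\lim|h_i(\zeta_j+Q)|\leq\varepsilon$ for all $i$. As $\calQ$ is finite, some $Q$ works for every $\varepsilon$. Then $h_i(X+Q)\in\iP$ for all $i$, so $Y+Q\subset Y$. This contradicts $Q\notin S$.
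\end{proof}

\section{Going beyond discrete valuations}\label{sec:tilt}

In this section $R$ has finite residue field $k=\IF_q$, and we prove case (b) of Proposition \ref{prop:tv}.

\subsection{The universal cover}\label{sub:cover}
Let $\calO^\flat$ be the tilt of $\calO$ and $\im^\flat$ its maximal ideal. Its fraction field is the completed algebraic closure of $\IF_p((p^\flat))$. The map $x\mapsto x^\sharp$ from $\calO^\flat$ onto $\calO$ is continuous and multiplicative, preserves $v$, and is a $\kb$-algebra homomorphism modulo $p$. It extends to Fontaine's homomorphism $\theta:W(\calO^\flat)\to\calO$, with $\theta([x])=x^\sharp$.

Let $\calF_0=\calF\otimes k$ and $\tF=\calF_0(\calO^\flat)=(\im^\flat)^n$. The ring $\End(\calF_0)$ is finite over $\IZ_p$ and contains the Frobenius $\phi(x)=(x_1^q,\dots,x_n^q)$. Each of $\phi$ and $p$ divides a power of the other. So $\tF$ is a $\IQ_p$-vector space, the coordinates of $p^{-m}x$ are series in $k[[X^{1/p^l}]]$ for some $l=l(m)$, and the eigenvalues of $\phi$ are nonzero and of positive valuation.

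Let $\ia\subset\im$ be a principal ideal containing the maximal ideal of $R$. If $P\equiv P'$ modulo $\ia$, then $[p^m]P\equiv[p^m]P'$ modulo $\ia^{m+1}$. Hence there is a continuous $\IZ_p$-linear map $\Pi:\tF\to\calF(\calO)$ characterized by
\begin{equation}\label{eq:Pi}
\Pi(x)\equiv[p^m]\big((p^{-m}x)^\sharp\big)\pmod{\ia^{m+1}}\qquad\text{for all }m\geq0.
\end{equation}
The map $x\mapsto(\Pi(p^{-m}x))_m$ identifies $\tF$ with $\varprojlim_{[p]}\calF(\calO)$; see \cite[Section 3.1]{SW}. Thus $\ker\Pi=T$, and $\Pi$ maps $V\subset\tF$ onto $\calF[p^\infty]$.

Put $\calV=\IQ_p[\phi]V$, a finite-dimensional subspace on which $\phi$ is bijective. Since $v(px)\geq2v(x)$, for each $c>0$ the $\IZ_p$-module $\{x\in\calV:v(x)\geq c\}$ spans $\calV$ and contains no line, so it is a lattice. It follows that $v$ defines the usual topology on $\calV$, and takes only finitely many values in each compact subinterval of $(0,\infty)$.

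\begin{definition}
A sequence $(x_j)$ in $\tF$ is \emph{generic} if for each $h\in k[[X]]$, either $h(x_j)=0$ for almost all $j$, or $v(h(x_j))\to0$.
\end{definition}

\begin{proposition}\label{prop:approx}
Every sequence in $\calV$ can be written as $\eta_j=x_j+\tau+y_j$ with $x_j,\tau,y_j\in\calV$, where $(x_j)$ is generic and $y_j\to0$.
\end{proposition}

\begin{proposition}\label{prop:linear}
Let $(x_j)$ be generic, and let $g\in R[[X]]$ satisfy $g(\Pi(x_j))\to0$. Then $g\circ\Pi$ vanishes on a $\IQ_p$-subspace $\calH\subset\tF$ which contains almost all $x_j$.
\end{proposition}

Granting these, we finish the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{prop:tv} in case (b)]
Choose $\eta_j\in V$ with $\Pi(\eta_j)=\zeta_j$, and write $\eta_j=x_j+\tau+y_j$ as in Proposition \ref{prop:approx}. Adjoin the coordinates of $\Pi(\tau)$ to $R$, which does not change $k$, and let $g(X)=f(\Pi(\tau)+X)$. As $\Pi(y_j)\to0$, we have $g(\Pi(x_j))\to0$. Let $\calH$ be given by Proposition \ref{prop:linear}.

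For almost all $j$, the vector $\tau+y_j=\eta_j-x_j$ lies in the subspace $V+(\calH\cap\calV)$ of $\calV$. This subspace is closed, so it contains $\tau$, and then almost all $y_j$. Using a linear splitting, write $y_j=a_j+b_j$ with $a_j\in V$, $a_j\to0$ and $b_j\in\calH$. For almost all $j$ we have $a_j\in T$. Then $\zeta_j=\Pi(\tau)+\Pi(x_j+b_j)$, and $f(\zeta_j)=g(\Pi(x_j+b_j))=0$.
\end{proof}

\subsection{Functions on the universal cover}
Let $\Lambda=\bigcup_l\kb[[X^{1/p^l}]]$, and let $\Lambda'\subset\Lambda$ consist of the series whose coefficients lie in some finite field. For $B=\Lambda$ or $\Lambda'$, call $F:\tF\to\calO$ \emph{$B$-regular} if it is a uniform limit of finite sums $\sum c_ih_i(x)^\sharp$ with $c_i\in\calO$ and $h_i\in B$.

\begin{lemma}\label{lem:normal}\leavevmode
\begin{enumerate}
\item Let $F$ be $B$-regular, and let $J\subset B$ be a radical ideal with zero set $Z\subset\tF$. Either $F$ vanishes on $Z$, or there are $c\neq0$, $\epsilon>0$ and $h\in B\setminus J$ such that $|F(x)-c\,h(x)^\sharp|\leq|c|p^{-\epsilon}$ for all $x\in Z$.
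\item For $g\in R[[X]]$, the function $g\circ\Pi$ is $\Lambda'$-regular.
\end{enumerate}
\end{lemma}
\begin{proof}
For a perfect $\kb$-algebra $B_1$ with basis $(e_i)$, let $\calW(B_1)$ be the $p$-adic completion of $\calO\otimes_WW(B_1)$. Its elements are uniquely of the form $\sum c_i[e_i]$ with $c_i\in\calO$ and $c_i\to0$. Given a nonzero element, divide it by a coefficient $c$ of largest absolute value and let $h=\sum\overline{(c_i/c)}\,e_i\neq0$. The quotient is congruent to $[h]$ modulo $p^\epsilon$ for some rational $\epsilon>0$.

Through $\theta$, an element of $\calW(B)$ defines a function on $\tF$. Since $\sup|h|=1$ for nonzero $h\in B$, the supremum norm of this function is $|c|$. So $\calW(B)$ is exactly the ring of $B$-regular functions. Evaluation on $Z$ factors through $\calW(B/J)$, and (1) follows.

For (2), let $h_1,\dots,h_n\in k[[X^{1/p^l}]]$ be the coordinates of $p^{-m}$. Modulo the $(m+1)$-st power of the maximal ideal of $R$, the series $g\circ[p^m]$ is a finite sum $\sum c_ig_i$ with $c_i\in R$ and $g_i\in W(k)[[X]]$. The series $g_i([h_1],\dots,[h_n])$ converges in $W(k[[X^{1/p^l}]])\subset W(\Lambda')$, and its value at $x$ is $g_i((p^{-m}x)^\sharp)$. By \eqref{eq:Pi}, $g\circ\Pi$ is a uniform limit of elements of $\calW(\Lambda')$.
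\end{proof}

\begin{lemma}\label{lem:gauss}
Let $(x_j)$ be generic. There is a set $Z\subset\tF$, containing almost all $x_j$ and cut out by finitely many power series over a finite field, with the following property. Let $F$ be either $\Lambda'$-regular, or an $\calO^\flat$-valued function $\sum_\alpha c_\alpha h_\alpha$ with $h_\alpha\in k[[X]]$, $c_\alpha\in\calO^\flat$ and $c_\alpha\to0$. If $F(x_j)\to0$, then $F$ vanishes on $Z$.
\end{lemma}
\begin{proof}
Let $\ip\subset\Lambda'$ be the prime of series vanishing at almost all $x_j$, and let $Z$ be its zero set. The ring $\Lambda'$ is the perfection of $\kb\otimes_kk[[X]]$, which is the strict henselization of $k[[X]]$ and so is Noetherian. Hence $Z$ is cut out by finitely many elements of $\ip$ lying in that ring, and contains almost all $x_j$.

As $\Lambda'$ is integral over $k[[X]]$, any $h\in\Lambda'\setminus\ip$ divides, modulo $\ip$, an element of $k[[X]]\setminus\ip$. Therefore $|h(x_j)|\to1$. If $F$ is $\Lambda'$-regular and not zero on $Z$, Lemma \ref{lem:normal} now gives $|F(x_j)|\to|c|\neq0$. In the second case, expand the $h_\alpha$ in a $\kb$-basis $(e_i)$ of $\Lambda'/\ip$. On $Z$ we get $F=\sum c_i'e_i$ with $c_i'\in\calO^\flat$ tending to $0$, and the same normalization applies.
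\end{proof}

In one variable, let $\calR$ be the set of functions $\im^\flat\to\calO$ which are uniform limits of functions $t\mapsto P((t^{1/p^l})^\sharp)$ with $P\in\calO[[w]]$ and $l\geq0$.

\begin{lemma}\label{lem:one}\leavevmode
\begin{enumerate}
\item If $g\in\calO[[X]]$ and $\gamma\in\calO^\flat[[t]]^n$ has $\gamma(0)\in\tF$, then $g\circ\Pi\circ\gamma\in\calR$.
\item If $\Phi\in\calR$ vanishes near $0$, then $\Phi=0$.
\item If $\Phi\in\calR$ and $|\Phi(0)|<\sup|\Phi|$, then $\inf|\Phi|=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The coordinates of $p^{-m}\gamma(t)$ are power series in some $t^{1/p^l}$. So modulo $p$, those of $(p^{-m}\gamma(t))^\sharp$ are power series in $(t^{1/p^l})^\sharp$ with constant terms in $\im$. Apply $g\circ[p^m]$ and use \eqref{eq:Pi}.

(2) Write the approximating functions as $\sum_ac_{m,a}(t^a)^\sharp$ with $a\in\IZ[1/p]_{\geq0}$. The supremum norm of such a series is the supremum of its coefficients, so $c_{m,a}$ converges as $m\to\infty$, uniformly in $a$. If $\Phi=0$ for $|t|\leq\rho$, Cauchy's inequality gives $|c_{m,a}|\rho^a\to0$. So every limit is zero and $\Phi=0$.

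(3) A sufficiently close approximation $P$ has a coefficient larger than its constant term. By the Newton polygon it has a zero in $\im$, and every element of $\im$ has the form $(t^{1/p^l})^\sharp$.
\end{proof}

\subsection{Approximation by generic sequences}
Here we use the identity $h(\phi x)=h(x)^q$ for $h\in k[[X]]$, which depends on $k$ being finite.

\begin{proof}[Proof of Proposition \ref{prop:approx}]
For a sequence $x=(x_j)$ in $\calV$, let $\ip(x)\subset k[[X]]$ be the prime of series vanishing at almost all $x_j$, and put
\[\rho_j(x)=\min(1,v(\eta_j-x_j)).\]
Call $x$ \emph{good} if $v(h(x_j))/\rho_j(x)\to0$ for all $h\notin\ip(x)$. Good sequences are generic, and the zero sequence is good. Choose a good $x$ for which $\ip=\ip(x)$ is minimal, and let $Z$ be the zero set of $\ip$.

If a sequence $x'$ has $\rho_j(x')\geq\rho_j(x)$ for almost all $j$, then $v(x'_j-x_j)\geq\rho_j(x)$ for these $j$. Consequently
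\begin{equation}\label{eq:better}
v(h(x'_j))=v(h(x_j))\ \text{ for almost all $j$, for each }h\notin\ip;\qquad\text{so }\ \ip(x')\subset\ip .
\end{equation}
We may therefore replace $x_j$ by an element of $Z\cap\calV$ that maximizes $\rho_j$, and $x$ remains good with the same prime. The maximum exists because $v$ takes finitely many values in compact intervals.

Let $z_j=\eta_j-x_j$. If $\lim v(z_j)>0$, almost all $z_j$ lie in a lattice and converge to some $\tau$, and we are done. Suppose that $v(z_j)\to0$. Choose $m_j\to\infty$ with $1\leq q^{m_j}v(z_j)<q$ for almost all $j$. By compactness, $\phi^{m_j}z_j$ has a limit $b\in\calV$. Put $x'_j=x_j+\phi^{-m_j}b$. Then
\begin{equation}\label{eq:gain}
q^{m_j}\rho_j(x')\to\infty,\qquad\text{whereas}\qquad q^{m_j}\rho_j(x)<q .
\end{equation}
Since $x$ is good, the second inequality shows that $(\phi^{m_j}x_j)$ is generic. For $h\in k[[X]]$ we have
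\[h(x'_j)^{q^{m_j}}=h(\phi^{m_j}x_j+b).\]
The function $h(X+b)=\sum_\alpha b^\alpha h_\alpha(X)$ is of the second kind in Lemma \ref{lem:gauss}. So either $h(x'_j)=0$ for almost all $j$, or $q^{m_j}v(h(x'_j))$ has a finite limit. By \eqref{eq:gain}, $x'$ is good. By \eqref{eq:better} and minimality, $\ip(x')=\ip$, so $x'_j\in Z\cap\calV$ for almost all $j$. Now \eqref{eq:gain} contradicts the maximality of $\rho_j(x)$.
\end{proof}

\subsection{From Frobenius invariance to linearity}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
By Lemmas \ref{lem:normal} and \ref{lem:gauss}, the function $F=g\circ\Pi$ vanishes on a set $Z$ which contains almost all $x_j$ and is defined over a finite field.

Let $e_\lambda\in\IQ_p[\phi]$ be the idempotent belonging to the eigenvalues of $\phi$ of valuation $\lambda>0$. Choose $N\geq1$ with $\phi^NZ=Z$ and all $N\lambda\in\IZ$, and put
\[\nu(u)=\sum_\lambda u^{N\lambda}e_\lambda,\qquad \phi^N=\nu(p)\,\omega .\]
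The eigenvalues of $\omega$ are units, so $\omega$ lies in a compact subgroup of $\IQ_p[\phi]^\times$. Replacing $N$ by a multiple, we may assume $\omega\in1+p\,\End(\calF_0)$.

We first show that $F(\nu(u)z)=0$ for all $u\in\IZ_p$ and all small $z\in Z$. The logarithm and exponential of $\calF$ identify the subgroup $p^2\calO^n$ of $\calF(\calO)$ with the additive group $p^2\calO^n$. Choose a ball $\calN=\{v\geq c\}\subset\tF$ with $\Pi(e_\lambda\calN)\subset p^2\calO^n$ for all $\lambda$. It is stable under $\End(\calF_0)$. For $w_\lambda\in p^2\calO^n$, expand
\[g\Big(\exp\sum_\lambda w_\lambda\Big)=\sum_{d\geq0}g_d\big((w_\lambda)_\lambda\big),\]
where $g_d$ is homogeneous of degree $d$ when $w_\lambda$ has weight $N\lambda$. Each $g_d$ is a polynomial, and $|g_d|\leq1$ on this polydisc by Cauchy's inequality. The functions $F_d(x)=g_d((\log\Pi(e_\lambda x))_\lambda)$ are continuous on $\calN$ and satisfy
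\[F(\nu(u)x)=\sum_du^dF_d(x),\qquad F_d(\phi^{Nm}x)=p^{md}F_d(\omega^mx).\]
We prove by induction that $F_d$ vanishes on $Z\cap\calN$. Let $z\in Z\cap\calN$. Then $\phi^{Nm}z\in Z\cap\calN$, so the induction hypothesis gives
\[0=F(\phi^{Nm}z)=\sum_{d'\geq d}p^{md'}F_{d'}(\omega^mz).\]
Thus $|F_d(\omega^mz)|\leq p^{-m}$. Along $m=p^i$ we have $\omega^m\to1$, whence $F_d(z)=0$. This proves our first claim.

Let $U\subset\IZ_p^\times$ be an open subgroup with $\nu(U)\subset\Aut(\calF_0)$. By a \emph{curve in $Z$} we mean a tuple $\gamma\in(t\kb[[t]])^n$ satisfying the equations of $Z$. For such a curve and $u\in U$, the function $F\circ\nu(u)\circ\gamma$ vanishes near $0$. It therefore vanishes identically, by Lemma \ref{lem:one}. Let $J\subset\Lambda$ be the ideal of series which vanish along all the curves $\nu(u)\circ\gamma$, and let $Z'$ be its zero set.

We have $Z\subset Z'$. Indeed, in a quotient of $\kb[[X]]$ the primes of dimension at most one intersect in the nilradical, and each of them is the kernel of a curve.

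Moreover $F$ vanishes on $Z'$. Otherwise Lemma \ref{lem:normal} provides $c$ and $h\notin J$. Then $h$ is nonzero along one of our curves, and on that curve $|F|$ tends to $|c|\neq0$ as $v(t)\to0$, a contradiction.

The ideal $J\cap\kb[[X]]$ defines a reduced closed formal subscheme of $\calF_0\otimes\kb$, stable under $\nu(U)$, whose set of $\calO^\flat$-points is $Z'$. Each of its finitely many irreducible components is stable under a subgroup of finite index of $U$, and such a subgroup is open. By Theorem \ref{thm:chai} each component is a $p$-divisible formal subgroup, so its $\calO^\flat$-points form a $\IQ_p$-subspace of $\tF$. One of these subspaces contains almost all $x_j$.
\end{proof}

\section{Going beyond finite residue fields}\label{sec:counter}

We now prove Theorem \ref{thm:counter}. In this section $q=p^2$, and $\calG_s$ is the universal deformation over $\IZ_p[[s]]$ of the Honda formal group of height two \cite{LT,GH}. It satisfies
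\[[p](X)\equiv X^q\pmod{(p,s)},\qquad [p](X)\equiv usX^p\pmod{(p,X^{p+1})},\]
where $u$ is a unit. We let $s$ vary in the disc $D=\{s\in\calO:v(s)\geq1/2\}$, and write $\Pi_s:\im^\flat\to\im$ for the map \eqref{eq:Pi} attached to $\calG_s$, with $\ia=p^{1/2}\calO$. Here $p^{-m}t=t^{1/q^m}$. The approximation \eqref{eq:Pi} is uniform in $s$ and $t$. So $s\mapsto\Pi_s(t)$ is analytic on $D$, and depends continuously on $t$ for the supremum norm. Moreover
\begin{equation}\label{eq:Pis}
\Pi_s(t)\equiv t^\sharp\pmod{\ia},\qquad|\Pi_s(t)-\Pi_{s'}(t)|\leq|s-s'| .
\end{equation}
Put
\[\Omega=\{(s,t)\in D\times\im^\flat:\ v(t)=q/(q-1),\ \Pi_s(t)=0\}.\]
For $(s,t)\in\Omega$, every $\Pi_s(t^{1/q^m})$ is a torsion point of $\calG_s$.

\begin{lemma}\label{lem:open}
The set $\Omega$ is nonempty, and the projection $\Omega\to\im^\flat$ is an open map.
\end{lemma}
\begin{proof}
A nonzero $p$-torsion point of $\calG_0$ has valuation $1/(q-1)<1/2$. Write it as $\Pi_0(t^{1/q})$. Then $(0,t)\in\Omega$ by \eqref{eq:Pis}.

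Now let $(s,t)\in\Omega$. For any $s'\in D$, the point $\Pi_{s'}(t^{1/q})$ has valuation $1/(q-1)$. If $v(s')=1/2$, the Newton polygon of $[p]$ has vertices $(1,1)$, $(p,1/2)$ and $(q,0)$. The nonzero $p$-torsion points of $\calG_{s'}$ then have valuation $1/(2p-2)$ or $1/(2q-2p)$, and neither equals $1/(q-1)$. Hence $\Pi_{s'}(t)\neq0$. The analytic function $s'\mapsto\Pi_{s'}(t)$ is thus not identically zero on any closed disc about $s$, and it vanishes at $s$. Every analytic function close enough to it has a zero in that disc. This applies to $s'\mapsto\Pi_{s'}(t')$ for $t'$ near $t$.
\end{proof}

Give $W[[X_1,X_2]]$ its $(p,X_1,X_2)$-adic topology. Let $\calB$ be the set of tuples $((s_i,t_i)_{i=1,2,3},\psi)$, where $(s_i,t_i)\in\Omega$, the series $\psi\in W[[X_1,X_2]]$ has no constant term, and
\[t_3=\overline\psi(t_1,t_2).\]
This is a complete metric space. It is nonempty, since we may take $\psi=X_2$ and three equal points of $\Omega$. For $m\geq1$ define a continuous function on $\calB$ by
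\[\Delta_m=\Pi_{s_3}(t_3^{1/q^m})-\psi\big(\Pi_{s_1}(t_1^{1/q^m}),\Pi_{s_2}(t_2^{1/q^m})\big).\]

\begin{proposition}\label{prop:dense}
For each $j\geq1$, the open subset of $\calB$ on which $|\Delta_m|=p^{-j}$ for some $m$ is dense.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
By Baire's theorem, some point of $\calB$ lies in all these open sets. Take its series $\psi$ and the three groups $\calG_{s_i}$, which are defined over the coefficient ring $W[[s_1,s_2,s_3]]\subset\calO$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Fix a nonempty open subset $\calB'$ of $\calB$. By Lemma \ref{lem:open}, any small change of $(t_1,t_2,\psi)$ extends to a small change of a point of $\calB$. So $\calB'$ contains a point for which $\psi$ is a polynomial over some $W(\IF_{q^r})$ and $t_1,t_2$ are algebraic over $\IF_p(p^\flat)$. Choose a nonzero $E\in\IF_p[X_1,X_2]$ with $E(t_1,t_2)=0$, and a lift $\widehat E$ with coefficients in $\IZ_p$. As $t_1$ is transcendental over $\IF_p$, the polynomial $E(t_1,X_2)$ is nonzero.

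By Lemma \ref{lem:open} again, we can fix a large integer $e$ and a small nonzero $\delta\in\im^\flat$ with the following property. For all $c\in\kb$, $w\in\im^\flat$ and $m\geq1$, the data
\[\psi'=\psi+[c]X_1^e\widehat E,\qquad t'_1=t_1,\qquad t_2'=t_2+\delta w^{q^m},\qquad t_3'=\overline{\psi'}(t_1,t_2')\]
extend to a point of $\calB'$ with $|s_i'-s_i|<p^{-j}$ for $i=1,2,3$. Fix $w_0\in\im^\flat$ with $E(t_1,t_2+\delta w_0)\neq0$, and then a multiple $m$ of $r$ such that
\begin{equation}\label{eq:m}
q^{-m}\,v\big(t_1^eE(t_1,t_2+\delta w_0)\big)<1/2 .
\end{equation}
Finally choose $c\in\kb\setminus\IF_{q^m}$. The $q^m$-th roots of $t_1',t_2',t_3'$ are the following polynomials in $w$:
\[x=t_1^{1/q^m},\qquad y(w)=t_2^{1/q^m}+\delta^{1/q^m}w,\qquad z(w)=\overline\psi(x,y(w))+c^{1/q^m}x^eE(x,y(w)).\]
Consider the function
\[\Phi(w)=\Pi_{s_3}(z(w))-\psi'\big(\Pi_{s_1}(x),\Pi_{s_2}(y(w))\big)-p^j .\]
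It belongs to $\calR$, by Lemma \ref{lem:one}(1) for the product of the groups $\calG_{s_i}$. By \eqref{eq:Pis},
\[\Phi(w)\equiv\Big((c^{1/q^m}-c)\,x^eE(x,y(w))\Big)^\sharp\pmod{\ia},\]
and $c^{1/q^m}-c$ is a unit. The right side vanishes at $w=0$. At $w=w_0^{1/q^m}$ its valuation is less than $1/2$, by \eqref{eq:m}. So $|\Phi(0)|<\sup|\Phi|$, and Lemma \ref{lem:one}(3) gives a $w$ with $|\Phi(w)|<p^{-j}$. At the corresponding point of $\calB'$, the inequality in \eqref{eq:Pis} shows that $|\Delta_m-p^j-\Phi(w)|<p^{-j}$. Hence $|\Delta_m|=p^{-j}$ there.
\end{proof}

\end{document}
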